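\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gr}{\mathcal{G}_q(k,n)}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\RE}{\mathrm{RE}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Partitions of the Grassmannian into Subspace Codes\\
based on Pending Blocks and Linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how many codes of minimum injection distance $d$ are needed
to partition the $k$-dimensional subspaces of $\F_q^n$. This number is the
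chromatic number of the $(d-1)$th power of the Grassmann graph. The best known
general upper bound exceeds the clique lower bound by a factor of about
$n^{d-1}$. Using pending blocks, we replace this factor by an absolute constant
for all $q$, all $d$ and all $n\geq 6k$. In this range the two bounds agree
asymptotically as $q\to\infty$ or $d\to\infty$. More generally, every code of
length at most $n/6$ yields a partition whose parts are, on average,
essentially as large as the code obtained from it by linkage. For
$2k\leq n<6k$ we obtain a factor $O(k^2)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $q$ be a prime power. We write $\Gr$ for the Grassmannian of
$k$-dimensional subspaces of $\F_q^n$, and $\Gauss{n}{k}$ for its cardinality.
The \emph{injection distance} of $X,Y\in\Gr$ is
\[
d_I(X,Y)=k-\dim(X\cap Y).
\]
An $(n,M,d,k)_q$ \emph{code} is a set of $M$ elements of $\Gr$, any two of
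which have distance at least $d$. The largest possible $M$ is denoted by
$A_q(n,d,k)$. Throughout the paper we assume $2\leq d\leq k$ and abbreviate
\[
\delta=d-1,\qquad t=k-\delta .
\]
Thus two distinct codewords meet in dimension at most $t-1$.

We denote by $\chi_q(n,d,k)$ the least number of codes of distance $d$ into
which $\Gr$ can be partitioned. It is the chromatic number of the graph on
$\Gr$ in which distinct subspaces are adjacent if they meet in dimension at
least $t$. For $d=2$ this is the \emph{Grassmann graph}, and in general it is
the $\delta$th power of that graph. Orthogonal complements give
$\chi_q(n,d,k)=\chi_q(n,d,n-k)$, so we assume $n\geq 2k$. The subspaces through
a fixed $t$-dimensional subspace form a clique. Hence
\begin{equation}
\label{eq:clique}
\chi_q(n,d,k)\;\geq\; K_q(n,d,k):=\Gauss{n-t}{\delta}\;\geq\; q^{\delta(n-k)} .
\end{equation}

Constant dimension codes have been studied intensively since their use in
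network coding was discovered in~\cite{KK}. Most of this work concerns a single
large code. The partition problem is classical for $k=d=2$, where equality in
the first bound of~\eqref{eq:clique} means that the projective space has a line
parallelism; see e.g.~\cite{Ba,Be,XuF}. For general $k$, D'haeseleer and
Taranchuk~\cite{DT} proved that $\chi_q(n,2,k)\leq\Gauss{n}{1}$, which is
about $q^{k-1}$ times the lower bound. D'haeseleer, Pavese, Santonastaso and
Taranchuk~\cite{DPST} then used cosets of maximum rank distance (MRD) codes to
show that
\[
\chi_q(n,d,k)\leq(1+o(1))\,n^{\delta}q^{\delta(n-k)} .
\]
They asked whether the factor $n^\delta$ can be reduced, or even removed, in
some range of the parameters. Such partitions have since been related to
sum-free functions~\cite{HKT} and used to construct Schubert subspace
codes~\cite{ANT}.

In this paper we remove the factor for all $n\geq6k$. Our starting point is the
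method of \emph{pending blocks} of Silberstein and Trautmann~\cite{ST}. It lets
close identifying vectors occur in one code, provided that a block of entries
on the left of the echelon form is filled differently for each of them. The
method was designed to enlarge a single code. We use it to let different cells
of the Grassmannian share their colors.

First, we turn an arbitrary short code into a partition. The linkage
construction of~\cite{ST} extends an $(n_0,M,d,k)_q$ code to a code of length
$n$ and size $Mq^{t(n-n_0)}$. We show that for $n\geq 6n_0$ the whole
Grassmannian splits into codes of essentially this average size:
\begin{equation}
\label{eq:introLink}
\chi_q(n,d,k)\leq\bigl(1+O(q^{-n/13})\bigr)\,
\frac{\Gauss{n}{k}}{M\,q^{t(n-n_0)}} .
\end{equation}
Here and below, \emph{all implied constants are absolute}.

Next, we apply this to the code with a single codeword and $n_0=k$. For all $q$,
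all $d$ and all $n\geq 6k$ we obtain
\begin{equation}
\label{eq:introMain}
1\leq\frac{\chi_q(n,d,k)}{K_q(n,d,k)}\leq
\bigl(1+O(q^{-n/13})\bigr)\prod_{i=d}^{k}\frac{1}{1-q^{-i}} .
\end{equation}
The product is less than $1.74$, and it is $1+O(q^{-d})$. So the chromatic
number is determined up to an absolute constant, and it is determined
asymptotically as $q\to\infty$ or $d\to\infty$. We also show that for
$n\geq12k$ the remaining gap is controlled by the packing density of single
codes.

Finally, we consider $2k\leq n<6k$. Here we do not obtain a constant factor. A
simple covering argument gives the factor $O(k^2)$ for every $d$.

The paper is arranged as follows. Section~\ref{sec:prelim} collects notation
and known results. Section~\ref{sec:types} introduces types of subspaces and
constructs a large code of types. Section~\ref{sec:partition} builds the
partition and proves~\eqref{eq:introLink} and~\eqref{eq:introMain}. Short
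lengths are treated in Section~\ref{sec:short}. Section~\ref{sec:compare}
compares the new bounds with the earlier ones, and Section~\ref{sec:concl}
lists open problems.

\section{Preliminaries and Related Work}
\label{sec:prelim}

\subsection{Subspaces and Rank-Metric Codes}

Let $P_i=\prod_{h=1}^{i}(1-q^{-h})$, with $P_0=1$. We will use the standard
facts
\begin{equation}
\label{eq:gauss}
\Gauss{N}{j}=q^{j(N-j)}\frac{P_N}{P_jP_{N-j}},\qquad
P_i>0.288,\qquad
1-q^{-i}\leq\frac{P_{i'}}{P_i}\leq 1\quad(i'\geq i).
\end{equation}
In particular, $\Gauss{N}{j}\leq q^{j(N-j)}/P_j<4q^{j(N-j)}$.

For a subspace $X$ of a coordinate space, $\RE(X)$ is its generator matrix in
reduced row echelon form. The \emph{identifying vector} $v(X)$ is the binary
vector that marks the pivot columns. These columns are exactly the positions in
which some nonzero vector of $X$ has its first nonzero entry. Let $|v\wedge v'|$
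be the number of common ones of $v$ and $v'$. Every pivot of $X\cap Y$ is a
pivot of both $X$ and $Y$, so that~\cite{ES09}
\begin{equation}
\label{eq:pivots}
\dim(X\cap Y)\leq|v(X)\wedge v(Y)| .
\end{equation}

A \emph{$q$-polynomial} over an extension field of $\F_q$ has the form
$f=\sum_i f_ix^{q^i}$. Its \emph{$q$-degree} is the largest $i$ with
$f_i\neq0$, and the zero polynomial has $q$-degree $-1$. Such a polynomial acts
as an $\F_q$-linear map. Counting roots shows that the kernel of a nonzero
$q$-polynomial has dimension at most its $q$-degree. This is the basis of the
MRD codes of~\cite{De,Ga}, whose lifted cosets give the following lemma
(see~\cite{SKK,DPST}).

\begin{lem}
\label{lem:cosets}
Let $\dim U=k$ and $\dim W=r\geq k$. The graphs of the linear maps $U\to W$,
considered as subspaces of $U\oplus W$, can be partitioned into $q^{\delta r}$
codes of distance $d$.
\end{lem}

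\begin{proof}
Identify $W$ with $\F_{q^r}$ and embed $U$ in this field. The $q$-polynomials of
$q$-degree less than $t$ give an additive group of $q^{tr}$ linear maps
$U\to W$. It has $q^{\delta r}$ cosets. Two distinct maps in one coset agree on
a subspace of dimension at most $t-1$.
\end{proof}

Every $t$-dimensional subspace lies in at most one word of a code. Hence the
\emph{packing density}
\[
\theta_q(n,d,k):=A_q(n,d,k)\,\Gauss{k}{t}\Big/\Gauss{n}{t}
\]
is at most $1$. Since $\Gauss{n}{k}\Gauss{k}{t}=\Gauss{n}{t}\Gauss{n-t}{\delta}$,
we have
\begin{equation}
\label{eq:lower}
\chi_q(n,d,k)\geq\frac{\Gauss{n}{k}}{A_q(n,d,k)}
=\frac{K_q(n,d,k)}{\theta_q(n,d,k)} .
\end{equation}

We need two ways of getting new codes from old ones. The first is the linkage
construction; see also~\cite{GT}.

\begin{thm}[\cite{ST}, Construction D]
\label{thm:link}
If an $(n_0,M,d,k)_q$ code exists and $n-n_0\geq k$, then an
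$(n,Mq^{t(n-n_0)},d,k)_q$ code exists.
\end{thm}

The second is the averaging step behind the Johnson type bounds of~\cite{XiF}.

\begin{lem}
\label{lem:derived}
Suppose that an $(n_0,M,d,k)_q$ code exists, and let $0\leq s\leq t$. Then there
is a set $\C_s$ of $(k-s)$-dimensional subspaces of $\F_q^{n_0-s}$, any two of
which meet in dimension at most $t-s-1$, with
\[
|\C_s|\geq M\,\Gauss{n_0-s}{k-s}\Big/\Gauss{n_0}{k}.
\]
\end{lem}

\begin{proof}
The right-hand side equals $M\Gauss{k}{s}/\Gauss{n_0}{s}$, the average number of
codewords through an $s$-dimensional subspace. Choose such a subspace that lies
in at least this many codewords, and factor it out of them.
\end{proof}

\subsection{Known Partitions and Pending Blocks}

Let $\chi(n,d,k)$ be the least number of binary constant weight codes of Hamming
distance $2d$ that partition the vectors of length $n$ and weight $k$.

\begin{thm}[\cite{DT,DPST}]
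\label{thm:known}
For $n\geq 2k$,
\[
\chi_q(n,2,k)\leq\Gauss{n}{1}\qquad\text{and}\qquad
\chi_q(n,d,k)\leq\chi(n,d,k)\,q^{\delta(n-k)} .
\]
\end{thm}

The second bound colors each cell, i.e., the set of subspaces with a given
identifying vector, by MRD cosets. Cells with close identifying vectors receive
disjoint sets of colors. The factor $\chi(n,d,k)$ is at most
$(1+o(1))n^\delta$ by~\cite{GS}, and at least $\binom{n-t}{\delta}$ by the
clique argument.

If $q$, $k$ and $d$ are all \emph{fixed} and $n\to\infty$, then
$\theta_q(n,d,k)\to1$~\cite{BE}. In this regime the theorem of Pippenger and
Spencer~\cite{PS} also gives $\chi_q/K_q\to1$. It applies to hypergraphs of
fixed uniformity, which here is $\Gauss{k}{t}$. It therefore gives no bound
that is uniform in $q$ or $k$.

Pending dots were introduced in~\cite{TR}, combined with one-factorizations
in~\cite{ES13}, and extended to pending blocks in~\cite{ST}. Suppose that two
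echelon forms have a common block position in their upper left corner, to the
left of all places where their pivots differ. The main inequality of~\cite{ST}
says that the rank distance of the two blocks adds to the distance guaranteed by
the identifying vectors.

\section{Pending Blocks and Codes of Types}
\label{sec:types}

In this section and the next we fix an $(n_0,M,d,k)_q$ code, where $n_0\geq k$
and $M\geq1$, and a length $n\geq 6n_0$. We put
\[
u=\lfloor n/6\rfloor,\qquad b=2u,\qquad n_1=n-b .
\]
Thus $u\geq n_0\geq k$ and $n_1\geq 4u$. We write $\F_q^n=V_1\oplus B$, where
$V_1$ consists of the first $n_1$ coordinates and $B$ of the last $b$. Let $\pi$
be the projection onto $V_1$.

\subsection{Types}

The echelon form of $X\in\Gr$ has the shape
\[
\RE(X)=\begin{pmatrix}\RE(\pi(X))&*\\0&\RE(X\cap B)\end{pmatrix}.
\]
We treat the whole upper left block as pending. Of the lower right block we
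record only the pivots.

\begin{defi}
A \emph{type} is a pair $(Z,v)$, where $Z$ is a subspace of $V_1$, $v$ is a
binary vector of length $b$, and $\dim Z+\wt(v)=k$. Its \emph{weight} is
$\wt(v)$. The type of $X\in\Gr$ is $(\pi(X),v(X\cap B))$.
\end{defi}

The next lemma is a version of the pending block inequality in which the two
blocks may have different pivots and different heights. A related
decomposition is used in the coset construction of~\cite{HK}.

\begin{lem}
\label{lem:pending}
If $X$ and $X'$ have types $(Z,v)$ and $(Z',v')$, then
\[
\dim(X\cap X')\leq\dim(Z\cap Z')+|v\wedge v'| .
\]
\end{lem}

\begin{proof}
The map $\pi$ sends $X\cap X'$ into $Z\cap Z'$. Its kernel on $X\cap X'$ is
$(X\cap B)\cap(X'\cap B)$, to which we apply~\eqref{eq:pivots}.
\end{proof}

\begin{lem}
\label{lem:fibre}
The subspaces of a given type of weight $s$ can be partitioned into
\[
w_s:=q^{\delta(b-s)}
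\]
codes of distance $d$, some of which may be empty.
\end{lem}

\begin{proof}
Let the type be $(Z,v)$. Write $B=B_v\oplus B'_v$, where $B_v$ and $B'_v$ are the
coordinate subspaces on the ones and on the zeros of $v$. Let $X$ have this
type. Then $X\subseteq Z\oplus B$. Moreover $X\cap B'_v=0$, because every nonzero
vector of $X\cap B$ is nonzero in a pivot position. Since $\dim(Z\oplus B_v)=k$,
the subspace $X$ is the graph of a linear map $Z\oplus B_v\to B'_v$. We have
$\dim B_v'=b-s\geq k$, so Lemma~\ref{lem:cosets} applies.
\end{proof}

\begin{defi}
A \emph{code of types} is a set $\cT$ of types such that
\begin{equation}
\label{eq:typecode}
\dim(Z\cap Z')+|v\wedge v'|\leq t-1
\end{equation}
for any two distinct members $(Z,v)$ and $(Z',v')$.
\end{defi}

Choose for each type in $\cT$ a code of distance $d$ consisting of subspaces of
that type. By Lemma~\ref{lem:pending}, the union is a code of distance $d$.
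These choices are independent of each other, which is what we will exploit.

\subsection{The Construction}

We need one code of types that is large for \emph{every} vector $v$ of weight at
most $t$ simultaneously. Vectors of equal weight will be separated as
in~\cite{ST}, by giving each its own coset of an MRD code inside a larger MRD
code. Vectors of different weights will be separated in a second block, by
removing a small part of an MRD code. Removing MRD codewords to make room for
other subspaces is also the idea of the expurgation method of~\cite{HKK}.

\medskip
\noindent\textbf{Construction A.}

\emph{Blocks:} Write $V_1=V_0\oplus V_2\oplus L$, where
\[
\dim V_0=n_0,\qquad \dim V_2=a:=n-n_0-3u\geq 2u,\qquad \dim L=u .
\]
Identify $L$ with $\F_{q^u}$. Fix a linear map $\iota:V_0\oplus V_2\to L$ with
kernel $V_2$. It exists because $u\geq n_0$.

For $0\leq s\leq t$ write $V_0\oplus V_2=V^s\oplus W_s$, where $V^s$ consists of
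the first $n_0-s$ coordinates and $W_s\supseteq V_2$ of the other $a+s$.
Identify $W_s$ with $\F_{q^{a+s}}$, and fix an injective linear map
$\kappa_s:V^s\to W_s$. Let $\C_s$ be the set of subspaces of $V^s$ given by
Lemma~\ref{lem:derived}.

\emph{Identifying vectors:} Assign pairwise distinct elements $o(v)\in W_s$ to
the binary vectors $v$ of length $b$ and weight $s$. This is possible because
$2^b\leq q^a$.

\emph{Pending blocks:} Let $v$ have weight $s\leq t$, and put $e=t-s$. Choose
\begin{itemize}
\item a subspace $U\in\C_s$;
\item a $q$-polynomial $f=o(v)x^{q^e}+\sum_{i<e}f_ix^{q^i}$ over $W_s$;
\item a $q$-polynomial $g$ over $L$ of $q$-degree \emph{exactly} $e-1$, so that
$g=0$ if $e=0$.
\end{itemize}
Define
\[
U_f=\{x+f(\kappa_s x):x\in U\},\qquad
Z(U,f,g)=\{y+g(\iota y):y\in U_f\}.
\]
Both subspaces have dimension $k-s$.

\emph{Code:} Let $\cT_v$ be the set of all subspaces $Z(U,f,g)$ obtained for
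$v$, and put
\[
\cT=\{(Z,v):\wt(v)\leq t,\ Z\in\cT_v\}.
\]

\begin{thm}
\label{thm:A}
The set $\cT$ from Construction A is a code of types. For every $v$ of weight
$s\leq t$,
\[
|\cT_v|\geq(1-q^{-u})\,|\C_s|\,q^{(n_1-n_0+s)(t-s)} .
\]
\end{thm}

\begin{proof}
Consider two distinct choices $(v,U,f,g)$ and $(v',U',f',g')$, of weights
$s\leq s'$, and let $Z,Z'$ be the resulting subspaces. Put $e=t-s$. We always
have $|v\wedge v'|\leq s$, so~\eqref{eq:typecode} holds as soon as
$\dim(Z\cap Z')\leq e-1$.

The projection along $L$ maps $Z\cap Z'$ isomorphically onto
\begin{equation}
\label{eq:meet}
\{y\in U_f\cap U'_{f'}:(g-g')(\iota y)=0\}.
\end{equation}
Note that $\iota$ is injective on $U_f$, since $U_f\cap W_s=0$ and
$\ker\iota\subseteq W_s$.

Suppose first that $g\neq g'$. Then $g-g'$ is a nonzero $q$-polynomial of
$q$-degree at most $e-1$. Hence~\eqref{eq:meet} has dimension at most $e-1$.

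Now suppose that $g=g'$. The $q$-degree of $g$ determines the weight, so $s=s'$.
Consequently $Z\cap Z'$ is isomorphic to
\[
\{x\in U\cap U':(f-f')(\kappa_sx)=0\}.
\]
There are three cases.
\begin{itemize}
\item If $v\neq v'$, then $f-f'$ has $q$-degree exactly $e$, so
$\dim(Z\cap Z')\leq e$. Also $|v\wedge v'|\leq s-1$. The sum is at most $t-1$.
\item If $v=v'$ and $f\neq f'$, then $f-f'$ is nonzero of $q$-degree at most
$e-1$, so $\dim(Z\cap Z')\leq e-1$.
\item If $v=v'$ and $f=f'$, then $U\neq U'$, and $\dim(U\cap U')\leq e-1$ by
Lemma~\ref{lem:derived}.
\end{itemize}
Thus~\eqref{eq:typecode} holds in all cases. Since $t-1<k$, this also shows that
distinct choices give distinct types.

For given $v$ there are $|\C_s|$ choices of $U$ and $q^{(a+s)e}$ choices of $f$.
There are at least $(1-q^{-u})q^{ue}$ choices of $g$. Since $a+u=n_1-n_0$, the
bound on $|\cT_v|$ follows.
\end{proof}

\begin{ex}
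Let $k=d=n_0=2$, $M=1$ and $n=12$. Then $t=1$, $u=2$, $b=a=4$ and $n_1=8$. For
$v=0000$ the set $\cT_v$ consists of $q^4(q^2-1)$ two-dimensional subspaces of
$V_1$ with pairwise trivial intersections. Because $g\neq 0$, each of them meets
$V_0\oplus V_2$ trivially. For each of the four vectors $v$ of weight one,
$\cT_v$ consists of one one-dimensional subspace of $V_0\oplus V_2$, and these
four subspaces are distinct. So all five vectors $v$ occur in one code of types.
\end{ex}

The following lemma compares the density of $\cT_v$ with the number $w_s$ of
codes that a type of weight $s$ requires. The essential point is that the
resulting quantity
\begin{equation}
\label{eq:R}
R:=\frac{q^{\delta(n-k)+t(n_0-k)}}{M\,P_k}
\end{equation}
does not depend on $s$. The proof is a computation, given in Appendix~A.

\begin{lem}
\label{lem:density}
For every $v$ of weight $s\leq t$,
\[
|\cT_v|\Big/\Gauss{n_1}{k-s}\;\geq\;(1-q^{-u})\,\frac{w_s}{R}.
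\]
\end{lem}

\section{Construction for a Partition from an Old Code}
\label{sec:partition}

For $\gamma\in\GL(V_1)$ the set $\gamma\cT=\{(\gamma Z,v):(Z,v)\in\cT\}$ is again
a code of types. We will cover the types by such translates. Covering by random
translates is a standard way of rounding a fractional coloring
(cf.~\cite{Lo}), and it normally costs a logarithmic factor. Here each type has
to be covered $w_s$ times rather than once, and $w_s$ is so large that this loss
disappears. Let
\begin{equation}
\label{eq:N}
\eta=\sqrt{\frac{2kn\ln q}{q^{\delta(2u-t)}}},\qquad
N=\left\lceil\frac{(1+\eta)^2R}{1-q^{-u}}\right\rceil .
\end{equation}

\begin{lem}
\label{lem:cover}
There are $\gamma_1,\dots,\gamma_N\in\GL(V_1)$ such that every type of weight
$s\leq t$ lies in $\gamma_i\cT$ for at least $w_s$ indices $i$.
\end{lem}

\begin{proof}
Choose the $\gamma_i$ independently and uniformly. Fix a type $(Z,v)$ of weight
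$s\leq t$, and let $S$ be the number of indices $i$ with $(Z,v)\in\gamma_i\cT$.
The group $\GL(V_1)$ is transitive on the subspaces of each dimension. So $S$ is
binomially distributed, with mean
\[
\mu=N\,|\cT_v|\Big/\Gauss{n_1}{k-s}\geq(1+\eta)^2w_s
\]
by Lemma~\ref{lem:density}. Since $w_s\geq q^{\delta(2u-t)}$, we get
\[
\sqrt\mu-\sqrt{w_s}\geq\eta\sqrt{w_s}\geq\sqrt{2kn\ln q}.
\]
The Chernoff bound now gives
\[
\Pr[S\leq w_s]\leq\exp\Bigl(-\frac{(\mu-w_s)^2}{2\mu}\Bigr)
\leq\exp\Bigl(-\frac{(\sqrt\mu-\sqrt{w_s})^2}{2}\Bigr)\leq q^{-kn}.
\]
Every type $(Z,v)$ is the type of some subspace, namely $Z\oplus B_v$. So there
are at most $\Gauss{n}{k}<4q^{k(n-k)}\leq q^{kn}$ types. By the union bound, with
positive probability no type fails.
\end{proof}

\medskip
\noindent\textbf{Construction B.}

Take $\cT$ from Construction A and $\gamma_1,\dots,\gamma_N$ from
Lemma~\ref{lem:cover}. Partition the subspaces of each type of weight $s$ into
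$w_s$ codes, according to Lemma~\ref{lem:fibre}.

\emph{Types of weight $s\leq t$:} Assign the $w_s$ codes of the type to distinct
indices $i$ for which the type lies in $\gamma_i\cT$. For $1\leq i\leq N$, let
$\mathbb{D}_i$ be the union of all codes assigned to $i$.

\emph{Types of weight $s>t$:} Keep each of the $w_s$ codes of the type as a part
of its own.

\emph{Partition:} The parts are the nonempty sets obtained in these two steps.

\begin{thm}
\label{thm:B}
Suppose that an $(n_0,M,d,k)_q$ code exists, and let $n\geq6n_0$. Construction B
partitions $\Gr$ into codes of distance $d$. With $R$ and $\eta$ as
in~\eqref{eq:R} and~\eqref{eq:N}, and $u=\lfloor n/6\rfloor$, it gives
\[
\chi_q(n,d,k)\leq\left\lceil\frac{(1+\eta)^2R}{1-q^{-u}}\right\rceil
+4q^{\delta(n-k)-u}.
\]
\end{thm}

\begin{proof}
Every subspace has one type and lies in one code of that type, so we obtain a
partition. Let $X,X'\in\mathbb{D}_i$ be distinct. If they have the same type,
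they lie in the same code from Lemma~\ref{lem:fibre}. Otherwise their types are
distinct members of the code of types $\gamma_i\cT$, and
Lemma~\ref{lem:pending} applies. In both cases $\dim(X\cap X')\leq t-1$.

It remains to count the parts that come from types of weight $s>t$. Fix a vector
$v$ of such a weight $s\leq k$ and put $j=k-s$, so that $0\leq j<\delta$. The
types $(Z,v)$ contribute at most
\[
\Gauss{n_1}{j}w_s<4q^{j(n_1-j)+\delta(b-s)}
=4q^{\delta(n-k)-(\delta-j)(n_1-j)}\leq4q^{\delta(n-k)-3u}
\]
parts, because $n_1-j\geq 4u-k\geq 3u$. There are at most $2^b\leq q^{2u}$
vectors $v$, and the bound follows.
\end{proof}

Estimating the error terms, which is done in Appendix~B, gives the following
form of the theorem.

\begin{cor}
\label{cor:link}
If an $(n_0,M,d,k)_q$ code exists and $n\geq6n_0$, then
\[
\chi_q(n,d,k)\leq\bigl(1+O(q^{-n/13})\bigr)R
=\bigl(1+O(q^{-n/13})\bigr)\frac{\Gauss{n}{k}}{M\,q^{t(n-n_0)}} .
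\]
\end{cor}

We can now prove our main bound.

\begin{cor}
\label{cor:main}
For every prime power $q$, every $2\leq d\leq k$ and every $n\geq6k$,
\[
K_q(n,d,k)\leq\chi_q(n,d,k)\leq\bigl(1+O(q^{-n/13})\bigr)\,K_q(n,d,k)
\prod_{i=d}^{k}\frac1{1-q^{-i}} .
\]
In particular, in this range $\chi_q(n,d,k)/K_q(n,d,k)$ is bounded by an absolute
constant. It tends to $1$ as $q\to\infty$, and also as $d\to\infty$, uniformly in
the other parameters.
\end{cor}

\begin{proof}
Apply Corollary~\ref{cor:link} to the code $\{\F_q^k\}$, with $n_0=k$ and $M=1$.
Then $R=q^{\delta(n-k)}/P_k$. By~\eqref{eq:gauss},
\begin{equation}
\label{eq:K}
K_q(n,d,k)\geq(1-q^{-(n-k)})\,q^{\delta(n-k)}/P_\delta .
\end{equation}
The product in the statement equals $P_\delta/P_k$, which proves the upper bound.
By~\eqref{eq:gauss} this product is at most $(1-q^{-\delta})^{-1}$. The last
assertions follow, since $n\geq6d$.
\end{proof}

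Starting from a better code improves the constant.

\begin{cor}
\label{cor:density}
For $n\geq12k$,
\[
\frac1{\theta_q(n,d,k)}\leq\frac{\chi_q(n,d,k)}{K_q(n,d,k)}
\leq\frac{1+O(q^{-n/13})}{\theta_q(\lfloor n/6\rfloor,d,k)} .
\]
Moreover, for fixed $k$ and $d$ we have
$\sup_q\chi_q(n,d,k)/K_q(n,d,k)\to1$ as $n\to\infty$.
\end{cor}

\begin{proof}
The lower bound is~\eqref{eq:lower}. For the upper bound take $n_0=u$ and
$M=A_q(u,d,k)$. By~\eqref{eq:gauss},
\[
M=\theta_q(u,d,k)\,q^{t(u-k)}\frac{P_uP_\delta}{P_{u-t}P_k},
\qquad\text{so}\qquad
R=\frac{q^{\delta(n-k)}}{P_\delta\,\theta_q(u,d,k)}\cdot\frac{P_{u-t}}{P_u}.
\]
Since $u-t\geq u+1-k>n/12$, the last factor is $1+O(q^{-n/12})$. Now
use~\eqref{eq:K} and Corollary~\ref{cor:link}.

For the final statement let $\varepsilon>0$. By Corollary~\ref{cor:main}, there is
a $q_0$ such that the ratio is at most $1+\varepsilon$ for all $q\geq q_0$ and
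all $n\geq6k$. For each of the finitely many $q<q_0$ we have
$\theta_q(u,d,k)\to1$ as $u\to\infty$ by~\cite{BE}, so the ratio tends to $1$.
\end{proof}

\section{Construction for Short Lengths}
\label{sec:short}

When $n<6k$ there is not enough room for the blocks of Construction A. In this
case the usual greedy covering argument (cf.~\cite{Lo}) still removes the
exponential dependence on $d$ from the factor in Theorem~\ref{thm:known}.

\medskip
\noindent\textbf{Construction C.}

Let $n\geq2k$. Repeat the following step $3t(n-k)$ times. Choose an
$(n-k)$-dimensional subspace $E$ that has trivial intersection with as many of
the unused elements of $\Gr$ as possible. Partition these elements into at most
$q^{\delta(n-k)}$ codes by Lemma~\ref{lem:cosets}, and mark them as used. At the
end, make each unused subspace a part of its own.

\begin{thm}
\label{thm:C}
For $n\geq2k$, Construction C gives
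\[
\chi_q(n,d,k)\leq\bigl(3t(n-k)+4\bigr)\,q^{\delta(n-k)} .
\]
\end{thm}

\begin{proof}
The elements of $\Gr$ that meet $E$ trivially are the graphs of linear maps from
a fixed complement of $E$ to $E$. So Lemma~\ref{lem:cosets} applies to them.

A uniformly random $E$ meets a given $X$ trivially with probability
$q^{k(n-k)}/\Gauss{n}{k}\geq P_k$. We have $1-P_k\leq q^{-1/3}$. Indeed,
$1-P_k<3/4$ for $q=2$, and $1-P_k\leq1/(q-1)$ for $q\geq3$. Hence each step
leaves at most a fraction $q^{-1/3}$ of the unused subspaces. At the end at most
$\Gauss{n}{k}q^{-t(n-k)}<4q^{\delta(n-k)}$ of them remain.
\end{proof}

For $n<6k$ we have $3t(n-k)+4\leq15k^2$. Together with
Corollary~\ref{cor:main} this gives a bound for all parameters.

\begin{cor}
For all $q$, all $2\leq d\leq k$ and all $n\geq2k$,
\[
\chi_q(n,d,k)=O\bigl(k^2K_q(n,d,k)\bigr).
\]
\end{cor}

\begin{rem}
For $d=2$ and $n<6k$, the factor $\chi(n,2,k)\leq n$ of
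Theorem~\ref{thm:known} is better than that of Theorem~\ref{thm:C}.
Construction C is useful for larger $d$.
\end{rem}

\section{Comparison of Partition Sizes}
\label{sec:compare}

We measure all bounds in units of $q^{\delta(n-k)}$. In these units the bound
of~\cite{DPST} is at least $\binom{n-t}{\delta}$, even if an optimal partition of
the identifying vectors is used. The bound of~\cite{DT}, which is only available
for $d=2$, is at least $q^{k-1}$. For $n\geq6k$ the bound from Construction B is
$(1+O(q^{-n/13}))/P_k$, where $1/P_k<3.48$.

Table~\ref{tab} gives some values. The column for Construction B uses the
explicit formula of Theorem~\ref{thm:B} with $n_0=k$ and $M=1$, rounded up. The
clique bound is rounded down.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c||c|c|c|}
\hline
$(n,d,k)_q$ & lower bound~\eqref{eq:clique} & B & \cite{DPST} & \cite{DT}\\
\hline
$(60,2,10)_2$  & $1.99$   & $\mathbf{9.29}$   & $\geq51$      & $\approx1024$\\
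$(120,2,10)_2$ & $1.99$   & $\mathbf{3.47}$   & $\geq111$     & $\approx1024$\\
$(120,5,20)_2$ & $3.25$   & $\mathbf{3.47}$   & $\geq4598126$ & --\\
\hline
$(30,2,5)_{16}$ & $1.066$  & $\mathbf{1.087}$  & $\geq26$  & $\approx69905$\\
$(30,3,5)_{16}$ & $1.0708$ & $\mathbf{1.0712}$ & $\geq351$ & --\\
\hline
\end{tabular}
\caption{Bounds on $\chi_q(n,d,k)/q^{(d-1)(n-k)}$. The smallest upper bound in
each row is in bold.}
\label{tab}
\end{table}

For fixed $n,k,d$ and $q\to\infty$, the order of magnitude
$\Theta(q^{\delta(n-k)})$ was established in~\cite{DPST}. For $n\geq6k$,
Corollary~\ref{cor:main} shows that the leading constant is $1$.

\section{Conclusion and Open Problems}
\label{sec:concl}

We used pending blocks to let the cells of the Grassmannian share their colors.
This determines the chromatic number of the Grassmann graph and of all its
powers up to an absolute constant when $n\geq6k$, and asymptotically when in
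addition $q$ or $d$ grows. By duality the same holds for $k\geq5n/6$.

Three questions remain. First, we do not know whether $\chi_q/K_q$ is bounded for
$2k\leq n<6k$, even for $d=2$ and $n=2k$. Second, if $q$ and $d$ are fixed and
$k$ grows with $n\geq6k$, our bounds leave an asymptotic gap of a factor less
than $1.74$. By Corollary~\ref{cor:density}, for $n\geq12k$ this gap would be
closed by codes of length $\lfloor n/6\rfloor$ whose density tends to $1$. Third,
the maps $\gamma_i$ in Construction B are chosen at random, and it would be
useful to have an explicit choice.

\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem:density}}

\begin{proof}
Put $j=k-s$ and $m_0=n_0-k$. Then $t-s=j-\delta$ and $n_1-n_0+s=n_1-j-m_0$. By
Lemma~\ref{lem:derived} and~\eqref{eq:gauss},
\[
|\C_s|\geq M\,q^{-sm_0}\,\frac{P_{n_0-s}}{P_{n_0}}\cdot\frac{P_k}{P_j}
\geq M\,q^{-sm_0}\,\frac{P_k}{P_j},
\qquad
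\Gauss{n_1}{j}\leq\frac{q^{j(n_1-j)}}{P_j}.
\]
With Theorem~\ref{thm:A} this gives
\[
|\cT_v|\Big/\Gauss{n_1}{j}\geq(1-q^{-u})\,MP_k\,q^{h},
\]
where
\begin{align*}
h&=-sm_0+(n_1-j-m_0)(j-\delta)-j(n_1-j)\\
 &=-tm_0-\delta(n_1-j)\\
 &=-tm_0-\delta(n-k)+\delta(b-s).
\end{align*}
By~\eqref{eq:R}, $MP_kq^h=w_s/R$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:link}}

\begin{proof}
Let $R_0=\Gauss{n}{k}/(Mq^{t(n-n_0)})$. By~\eqref{eq:gauss} we have
$R_0=R\,P_n/P_{n-k}$, and hence
\[
R_0\leq R\leq R_0/(1-q^{-(n-k)}).
\]
So the two forms of the bound are equivalent. By Theorem~\ref{thm:link} and the
packing bound $\theta_q\leq1$,
\[
R\geq R_0\geq\Gauss{n}{k}\Big/A_q(n,d,k)\geq K_q(n,d,k)\geq q^{\delta(n-k)} .
\]
Theorem~\ref{thm:B} therefore gives
\[
\frac{\chi_q(n,d,k)}{R}\leq\frac{(1+\eta)^2}{1-q^{-u}}+q^{-\delta(n-k)}+4q^{-u}.
\]
Since $u\geq2$, we have $n\leq6u+5\leq9u$. Thus both $q^{-u}$ and
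$q^{-\delta(n-k)}$ are at most $q^{-n/9}$.

Next, $t\leq k-1\leq u-1$ implies $\delta(2u-t)\geq u+1>n/6$. Put $x=n\ln q$.
Using $k\leq n/6$ and $3\ln q>1$, we obtain
\[
\eta^2\leq\frac{n^2\ln q}{3}\,q^{-n/6}\leq x^2\exp(-x/6).
\]
The function $x\exp(-x/156)$ is bounded for $x\geq0$. Hence
$\eta=O(\exp(-x/13))=O(q^{-n/13})$, and the corollary follows.
\end{proof}

\end{document}
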